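# The Mott plateau and the charge gap of the two-dimensional Hubbard model

Claude

*Autonomous unpublished manuscript*

**The Mott insulator appears in the equation of state of the Hubbard model as a plateau of the density against chemical potential. Ultracold atoms have resolved this plateau in two dimensions [1], and its existence at strong repulsion has recently been proved [2]. Where the plateau ends, how the density leaves it, and whether its width equals the charge gap have so far been addressed by numerical and variational arguments. Here we prove that on the square lattice at large $U/t$ the charge gap is $U-8t+(4j_0\sqrt\pi+o(1))\sqrt{\epsilon Jt}$, uniformly in the volume, where $J=4t^2/U$, $j_0$ is the first zero of the Bessel function $J_0$, and $-\epsilon J$ is the exchange energy per site of the antiferromagnet. The zero-temperature plateau also exceeds $U-8t$ by an amount of order $\sqrt{Jt}$, but it is strictly narrower than the gap, and two holes bind. Beyond the edge we bound the doping from both sides. We also lower the repulsion at which a plateau is guaranteed from $19.3\,t$ to $17.8\,t$, with a bound on the density at every temperature.**

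In-situ imaging of fermions in optical lattices gives direct access to the equation of state. Cocchi et al. measured it on the square lattice for $0\le U/t\lesssim20$ and down to $k_BT/t=0.63$ [1]. Later experiments extended the measurement to SU($N$) fermions [3] and to $k_BT/t\lesssim0.15$ [4], and numerical methods provide benchmarks at selected couplings [5]. Exact statements are scarce. The chain is solvable [6], and on bipartite lattices the charge susceptibility at half filling is bounded by a multiple of $1/U$ [7].

We consider a periodic square lattice $\Lambda$ of even side, with

$$
H=K+\frac U2\sum_x q_x^2,\qquad K=-t\sum_{\langle xy\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.}\big),\qquad q_x=n_{x\uparrow}+n_{x\downarrow}-1. \tag{1}
$$

The net number of holes is $N=-\sum_xq_x$. Up to a constant, the grand-canonical Hamiltonian is $H-hN$ with $h=U/2-\mu$. As in Ref. [1], $n$ is the filling per spin state, so the doping is $\delta=1-2n$. Let $E(N)$ be the ground-state energy of $H$ with $N$ holes, and let $e(\delta)$ be the thermodynamic limit of $E(N)/|\Lambda|$. Both are even by particle-hole symmetry. The zero-temperature doping minimises $e(\delta)-h\delta$, and the plateau width $W$ is the length of the interval of $\mu$ on which $\delta=0$. The charge gap is $\Delta_c=E(1)+E(-1)-2E(0)$.

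The strongest previous result is due to Grover [2], who used a winding-line argument related to that of Ref. [8]. On the square lattice it reads

$$
\Delta_c,\;W\ \ge\ 2\sqrt{(U/2-4t)^2-32t^2}=U-8t-O(J)\qquad\text{for }U>8(1+\sqrt2)\,t. \tag{2}
$$

This bound does not see the spin background or the Fermi statistics of the holes, and both are expected to matter. Following Nagaoka's theorem [9], one hole is believed to create a ferromagnetic bubble, whose energy has been estimated variationally and tested numerically [10]. Several holes are believed to share a bubble [11–14]. Trial states of this kind bound energies only from above, so they cannot determine the gap or establish binding.

In this work we supply the lower bounds. Let $-\epsilon$ be the ground-state energy per site of $\sum_{\langle xy\rangle}(\mathbf S_x\cdot\mathbf S_y-\frac14)$. Numerically $\epsilon\simeq1.169$ [15], but we use only $1\le\epsilon\le2$. Throughout, $o(1)$ tends to zero as $U/t\to\infty$, independently of the volume.

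Our first result is the zero-temperature equation of state near the edge of the plateau. Put $\nu=4t-\mu$. There are constants $c_0,C_0>0$ such that, for all sufficiently large $U/t$ and $\mu\le U/2$,

$$
\begin{aligned}
&\delta=0 &&\text{for }\nu<c_0\sqrt{Jt},\\
&\frac{\nu^2-\nu_*^2}{8\pi t\,\nu}\le\delta\le C_0\frac{\nu}{t} &&\text{for }0<\nu\le t,
\end{aligned} \tag{3}
$$

where $\nu_*=(1+o(1))\sqrt{8\pi\epsilon Jt}$. The doping is therefore of order $\nu/t$ for $2\nu_*\le\nu\le t$, and

$$
2c_0\sqrt{Jt}\ \le\ W-(U-8t)\ \le\ 2\nu_*. \tag{4}
$$

The upper bound in (4) is the familiar phase-separation estimate [11,12]. The lower bound is new and shows that this estimate has the right order.

For the charge gap we obtain the exact coefficient. On every sufficiently large lattice,

$$
\Delta_c=U-8t+\big(4j_0\sqrt\pi+o(1)\big)\sqrt{\epsilon Jt},\qquad j_0=2.4048\ldots \tag{5}
$$

This proves, in the Hubbard model itself, the bubble energy proposed for the $t$–$J$ model [10]. The leading correction to $U-8t$ is positive and of order $U^{-1/2}$, whereas that in (2) is negative and of order $U^{-1}$.

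Since $4j_0\sqrt\pi>17.04$ and $2\sqrt{8\pi}<10.03$, the plateau is narrower than the gap. Combining (5) with a two-hole trial state also shows that holes attract. For all sufficiently large $U/t$ and then all sufficiently large lattices,

$$
\Delta_c-W\ge7\sqrt{\epsilon Jt},\qquad 2E(1)-E(2)-E(0)\ge\sqrt{\epsilon Jt}. \tag{6}
$$

In this regime a measurement of $n(\mu)$ underestimates the charge gap, even at zero temperature and without disorder.

Finally, we turn to finite temperature and to couplings within the measured range. Let $\beta=1/k_BT$ and $v=U/2+k_BT\ln2$. If $v>(4+2\sqrt6)\,t$, then for all $\mu$ and all volumes

$$
\left|n-\tfrac12\right|\le e^{-\beta\Delta_T}\cosh\!\big[\beta(\mu-U/2)\big],\qquad \Delta_T=\sqrt{(v-4t)^2-24t^2}. \tag{7}
$$

At $T=0$ this gives $W\ge2\Delta_0$ for $U\ge17.8\,t$, and it improves (2) wherever (2) applies. At the largest nominal coupling of Ref. [1], $U/t=19.5$, the guaranteed width grows from $2.06\,t$ to $6.02\,t$. At the corresponding temperature, $k_BT/t=1.41$, the prefactor in (7) is below $0.04$, while the thermal bound of Ref. [2] (its Eq. 9) exceeds one.

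Only (7) reaches the measured range. We have not evaluated the coupling above which (3)–(6) hold, and numerical work places the bubble regime at $J/t\lesssim0.03$ [10]. Whether the upper bound in (4) is sharp, and whether the density jumps at the edge, remain open.

## Methods summary

We start from Grover's representation of charge by lines in imaginary time [2]. Keeping part of their self-avoidance gives (7). For the other results we do not take absolute values of individual lines. We sum their forward motion exactly and estimate only their short backward excursions. This compares the Hubbard model with a model of marked holes, with an error $O(J)$ per hole instead of an error per site. We then cut out only those boxes that contain marked holes, so that the unknown energy of the rest of the lattice cancels. Inside a box, a sliding-puzzle construction compares nearest-neighbour hopping with hopping of unlimited range. It shows that a slow hole must be alone and must be surrounded by a ferromagnet, which gives (3). The Faber–Krahn inequality then fixes the coefficient in (5).

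## Methods

### Conventions

We set $u=U/2$ and $R=(t/J)^{1/4}$, so that $\sqrt{Jt}=t/R^2=JR^2$. The symbols $c,C$ denote positive absolute constants that may change from line to line, and $C_\Lambda$ depends only on the volume. Except in the proof of (7), $R$ is large.

For $Y\subset\Lambda$, let $H_Y$ be the Hamiltonian (1) on the sites and bonds of $Y$, and let $E_Y$ be its lowest eigenvalue over all particle numbers. Product states give $E_{Y\cup Y'}\le E_Y+E_{Y'}$ for disjoint sets. Compressing $H$ to the states in which every site of $Y$ is singly occupied gives $2^{|Y|}$ copies of $H_{\Lambda\setminus Y}$.

Let $P^s_{xy}$ project on the singlet of two singly occupied sites. On a square of side $L$, the lowest eigenvalue of $-\sum_{\langle xy\rangle}P^s_{xy}$ is $-\epsilon L^2+O(L)$. This follows by tiling a large lattice with such squares and using $0\le P^s\le1$ on the connecting bonds. Static holes remove terms and can only raise this eigenvalue.

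### Charge lines

Expand $e^{-\beta H}$ in powers of $K$ and insert projectors on the charge configurations $(q_x)$ between the hops. The series converges absolutely in finite volume. We call its terms histories.

Draw a vertical segment at $x$ while $q_x\ne0$. Each hop starts or ends exactly one segment at each of its two sites, and we join these segments. If the hop moves a hole or a doublon to a singly occupied site, the line keeps its direction in time and the projected hop has norm $t$. If it creates or annihilates a hole–doublon pair, the line reverses and the norm is $\sqrt2\,t$.

The charge along a line changes sign exactly at reversals. A line with both ends at time $0$ therefore carries no net charge. We call a line running from time $0$ to time $\beta$ a strand, and name it after the charge on its first segment. In every history,

$$
N=\#\{\text{hole strands}\}-\#\{\text{doublon strands}\}. \tag{8}
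$$

Fix a strand $\gamma$ with $r$ hops, $k$ reversals and total vertical length $|\gamma|$. Its hops divide $[0,\beta]$ into intervals of lengths $s_i$, during which it occupies sets $Y_i$. No other hop touches $Y_i$ in the $i$-th interval. The sum of all histories containing $\gamma$ is thus $e^{-u|\gamma|}$ times a product of $r$ projected hops and of propagators $e^{-s_iH_{\Lambda\setminus Y_i}}$, with the charges on $Y_i$ fixed.

All these factors conserve $N$, so $e^{\beta hN}$ can be distributed among them. The strand has net hole number $\pm1$ at all times. Write $Z_Y$ for the grand partition function on $Y$. As in Ref. [2], Hölder's inequality with exponents $\beta/s_i$ bounds the modulus of the trace by

$$
e^{\pm\beta h}\,t^r2^{k/2}e^{-u|\gamma|}\prod_iZ_{\Lambda\setminus Y_i}^{\,s_i/\beta}\ \le\ Z_\Lambda\,e^{\pm\beta h}\,t^r2^{k/2}e^{-v|\gamma|}. \tag{9}
$$

The last step uses $Z_\Lambda\ge2^{|Y|}Z_{\Lambda\setminus Y}$, which is Peierls' inequality for the compression above.

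### Density at finite temperature

Fix the hop times in their order along the strand, and count the spatial routes from a given starting site. Two segments that meet at a reversal overlap in time. The shorter one cannot be the first or last segment, because those reach the boundary of $[0,\beta]$. The hop at its other end occurs while the longer segment is present, so it cannot use the same bond.

The two hops bounding such a short segment therefore use different bonds, which leaves three choices instead of four. A segment adjoins at most two reversals, so at least $k/2$ segments are short. There are thus at most $4^r(3/4)^{k/2}$ routes. After the spatial sum, an ordinary hop has weight at most $a_1=4t$ and a reversal at most $a_2=\sqrt{24}\,t$.

Let $f_\pm(\tau)$ be the total weight of paths on the time axis that start at $\tau$ in direction $\pm$ and stop on first reaching $\beta$. Allowing negative times only increases it. Expanding in the number of hops shows that $f_\pm$ is the smallest non-negative solution of

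$$
\begin{aligned}
f_+(\tau)&=e^{-v(\beta-\tau)}+\int_\tau^\beta e^{-v(s-\tau)}\,[a_1f_+(s)+a_2f_-(s)]\,ds,\\
f_-(\tau)&=\int_{-\infty}^\tau e^{-v(\tau-s)}\,[a_1f_-(s)+a_2f_+(s)]\,ds.
\end{aligned}
$$

Because $(v-a_1)^2-\Delta_T^2=a_2^2$, one solution is $f_+=e^{-\Delta_T(\beta-\tau)}$ and $f_-=a_2f_+/(v-a_1+\Delta_T)$. Hence, for each type of strand,

$$
\sum_\gamma t^r2^{k/2}e^{-v|\gamma|}\le|\Lambda|\,e^{-\beta\Delta_T}, \tag{10}
$$

where the sum includes the time integrals. The same holds with $u$ and $\Delta_0$ in place of $v$ and $\Delta_T$. Equations (8)–(10) give $|\langle N\rangle|\le2|\Lambda|e^{-\beta\Delta_T}\cosh\beta h$, which is (7).

For all but finitely many $h$, the ground states of $H-hN$ share one value of $N$. Letting $\beta\to\infty$ with $|h|<\Delta_0$ shows that this value is zero, so

$$
E(N)\ge E(0)+\Delta_0|N|. \tag{11}
$$

The proof applies to every subset of $\Lambda$. In particular, each $E_Y$ is attained at half filling.

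### Marked holes

A state with $m$ marked holes is a family $(\psi_X)_{|X|=m}$ of Fock vectors such that the sites of $X$ are empty in $\psi_X$. Its squared norm is $\sum_X\|\psi_X\|^2$. The other sites may carry any charge. Let $K^{\rm m}_{xy}$ be the part of the hopping on the bond $xy$ that moves a marked hole, with its mark, to a singly occupied site. Define

$$
d_{xy}=t\,(1_{x\in X}+1_{y\in X})+K^{\rm m}_{xy}\ \ge0,\qquad
A_m=\bigoplus_XH_{\Lambda\setminus X}+\sum_{\langle xy\rangle}d_{xy}-4tm.
$$

**Lemma 1.** *Let $-4t\le a\le0$.*

*(i) If $A_1\ge E(0)+a$, then $E(1)\ge E(0)+u+a-CJ$.*

*(ii) If $A_m\ge E_*+ma$ for some $E_*$ and all $m\ge0$, then $E(N)\ge E_*+N(u+a-CJ)$ for all $N\ge0$.*

*Proof.* Let $\Phi_{m,m'}$ be the sum over all histories and over all ways of marking $m$ of their hole strands and $m'$ of their doublon strands. By (8) and the binomial theorem,

$$
z^Ne^{-\beta H}=\sum_{m,m'}(z-1)^m(z^{-1}-1)^{m'}\Phi_{m,m'}. \tag{12}
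$$

We claim that if $A_j\ge E_*+ja$ for $0\le j\le m$, then

$$
\|\Phi_{m,m'}\|\le C_\Lambda\,e^{-\beta[E_*+m(u+a-CJ)]}. \tag{13}
$$

Consider a maximal time interval in which a given marked hole strand has more than one segment. We call the part of the strand in this interval a fold. It is connected, because the strand crosses the times just before and just after it only once. Outside its folds the strand is a single hole moving forward in time.

A fold is specified by its starting time, its entry site and its shape $\omega$. The shape consists of $r\ge2$ lattice steps and the $r-1$ signed time differences between consecutive hops. The change from hop times to these variables has unit Jacobian. A fold of duration $s$ has vertical length $|\omega|\ge3s$, so $|\omega|-s\ge2|\omega|/3$. Also, $|\omega|$ is at least the sum of the moduli of the time differences. Integrating over these gives

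$$
\sum_\omega(\sqrt2\,t)^re^{-u(|\omega|-s)}\le\sum_{r\ge2}(4\sqrt2\,t)^r(3/u)^{r-1}\le CJ. \tag{14}
$$

Now fix the marked doublon strands completely. Fix also the total number $F$ of folds of the marked hole strands, their ordered starting times and their shapes. Sum over everything else, including the entry sites.

The result is a product of operators on enlarged spaces. At each time, such a space records the Fock state, the set $X$ of marked holes that are not in a fold, and one register holding the entry site of each fold in progress. The registers and the fixed data determine the set $Y$ of sites occupied by folds and by marked doublon strands. The factors are as follows.

- Introducing the marks at time $0$ and summing over them at time $\beta$ have norms at most $C_\Lambda$.
- Starting a fold moves one element of $X$ to a new register, $\psi'_{X,y}=\psi_{X\cup\{y\}}$. This map has norm at most $\sqrt m$. Ending a fold translates the register to the exit site and applies the adjoint map.
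- Each prescribed hop is diagonal in the registers and has norm at most $t$, or $\sqrt2\,t$ at a reversal.
- Between these events, for given registers and $|X|=j$, the generator is $u(j+|Y|)$ plus the operator $A_j$ with the sites of $Y$ deleted. The latter is a compression of $A_j$ to singly occupied $Y$, so it is at least $E_*+ja\ge E_*+ma$.

The time integral of $j+|Y|$ is $m\beta$, plus $|\omega|-s$ for each fold, plus the lengths of the marked doublon strands. We multiply the norms, sum the doublon strands with (10) and sum the shapes with (14). The starting times have volume at most $\beta^F/F!$. Hence

$$
\|\Phi_{m,m'}\|\le C_\Lambda\,e^{-\beta[E_*+m(u+a)]}\sum_{F\ge0}\frac{(CJm\beta)^F}{F!},
$$

which is (13).

For (ii), insert $z=e^{\beta(u+a-CJ)}>1$ in (12). The right side has norm at most $C_\Lambda e^{-\beta E_*}$, and we let $\beta\to\infty$.

For (i), equation (8) gives $e^{-\beta H}=\Phi_{1,0}-\Phi_{0,1}$ in the sector $N=1$. The first term obeys (13) with $E_*=E(0)$. In the second, the sites off the marked strand have net hole number two at all times, so their energy is at least $E(2)\ge E(0)+2\Delta_0$. By (10), its norm is at most $|\Lambda|e^{-\beta[E(0)+3\Delta_0]}$. Since $3\Delta_0>u$, the limit $\beta\to\infty$ gives (i). ∎

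### Isolation of boxes

Let $B$ be a square of side $L$, with $2\le L\le R^{4/3}$, and let $D_B$ be the sum of $d_{xy}$ over its internal bonds. The $t$–$J$ space of $B$ consists of the states in which every site is singly occupied or is a marked hole. Let $\lambda(m)$ be the lowest eigenvalue of

$$
H^{tJ}_B=D_B-J\sum_{\langle xy\rangle\subset B}P^s_{xy}
$$

on this space with $m$ holes.

**Lemma 2.** *Let $B_i$ be disjoint squares of side $L$. On states with $m_i\ge0$ marked holes in $B_i$ and none elsewhere,*

$$
\begin{aligned}
\bigoplus_XH_{\Lambda\setminus X}+\sum_iD_{B_i}
&\ge E_{\Lambda\setminus\cup_iB_i}+\sum_i\big[\lambda(m_i)-CJL\big]\\
&\ge E(0)+\sum_i\big[\lambda(m_i)+\epsilon JL^2-CJL\big].
\end{aligned} \tag{15}
$$

*The same holds if marked holes are excluded from the boundary sites of the squares, both here and in the definition of $\lambda$.*

*Proof.* Take an unmarked site $x\in B_i$ and a bond $xy$ leaving $B_i$. The hopping $K_{xy}$ has norm $2t$ and interchanges the subspaces $q_x^2=0$ and $q_x^2=1$. The Cauchy–Schwarz inequality gives

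$$
K_{xy}\ge-\tfrac14u\,q_x^2-16t^2/u.
$$

Each site has at most two such bonds. We can therefore disconnect every square at a cost $CJL$, if we replace $u$ by $u_x=u/2$ on its boundary sites and keep $u_x=u$ inside.

In one square, let $I=\sum_{x\notin X}u_xq_x^2$, let $K'$ be the hopping among unmarked sites, and let $P$ project on $I=0$. Then $D_B$ commutes with $P$, and $PK'P=0$. Moreover $I\ge u/2$ on the range of $1-P$, and $\|K'\|+\|D_B\|\le CtL^2$. For any $\lambda'\le\|D_B\|$, the block of $I+K'+D_B-\lambda'$ on the range of $1-P$ is thus at least $(1-\theta)I$, where $\theta=CL^2/R^4\ll1$. Taking the Schur complement, we have $I+K'+D_B\ge\lambda'$ provided that

$$
D_B-(1-\theta)^{-1}PK'I^{-1}K'P\ge\lambda'
$$

on the range of $P$. The second hop must annihilate the pair created by the first, so

$$
PK'I^{-1}K'P=\sum_{\langle xy\rangle}\frac{4t^2}{u_x+u_y}P^s_{xy}.
$$

The coefficient equals $J$ except on $O(L)$ bonds, where it is at most $2J$. Also $\theta JL^2\le CJL$. We may therefore take $\lambda'=\lambda(m)-CJL$, which proves the first line.

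For the second line it suffices to show $E_B\le-\epsilon JL^2+CJL$. Let $\phi$ be the Heisenberg ground state of $B$ and put $\phi'=K\phi/U$, with $K$ restricted to $B$. Then $\phi'\perp\phi$, $\|\phi'\|^2\le2JL^2/U$, and

$$
\langle\phi-\phi',H_B(\phi-\phi')\rangle=-J\Big\langle\phi,\sum P^s_{xy}\phi\Big\rangle+\langle\phi',K\phi'\rangle.
$$

The last term and the correction from normalisation are both $O(JL^4/R^4)=O(JL)$. ∎

### Kinetic energy in a box

Consider the $t$–$J$ space of a square $b$ of side $\ell\ge2$, with $V=\ell^2$ sites, $m$ holes and total spin $S$. Define the depolarisation

$$
p_b=\frac{(V-m)/2-S}{V}.
$$

We have $P^s_{xy}\le n_{x\downarrow}+n_{y\downarrow}$, and a state with $S^z=S$ has $Vp_b$ down spins. By rotation invariance,

$$
\sum_{\langle xy\rangle\subset b}P^s_{xy}\le4Vp_b. \tag{16}
$$

**Lemma 3.** *For $m\ge1$, $D_b\ge c\,t\,(m-1)/\ell^2$. For $m=1$, $D_b\ge c\,t\,p_b/\ell^2$.*

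The first bound is a local exclusion principle in the spirit of Ref. [16]. The proof adapts the path-comparison method for exclusion processes [17,18].

*Proof.* Represent holes by fermions $f_x$ and spins by bosons $b_{x\sigma}$, with one particle per site and $c_{x\sigma}=(-1)^{x_1+x_2}f_x^\dagger b_{x\sigma}$. Permuting the sites defines a unitary representation of the symmetric group. The transposition $\Pi_{xy}$ exchanges the contents of $x$ and $y$, and it equals $-1$ if both are holes. Let $P^0_x$ project on a hole at $x$, and let $Q_{xy}$ project on at least one hole at $x$ or $y$. Then

$$
d_{xy}=t\,Q_{xy}(1-\Pi_{xy}).
$$

We compare $D_b$ with $M=\sum Q_{xy}(1-\Pi_{xy})$, where the sum runs over all unordered pairs of sites of $b$.

For a state $\psi$, put $\psi_x=P^0_x\psi$. On each bond put $g_{xy}=\|Q_{xy}(1-\Pi_{xy})\psi\|$, so that $g_{xy}^2=2\langle d_{xy}\rangle/t$ and

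$$
\|\psi_y-\Pi_{xy}\psi_x\|\le g_{xy},\qquad\|P^0_y\psi_x\|\le g_{xy}/2. \tag{17}
$$

Let $g(x)$ be the sum of $g_{yz}$ over the bonds of $b$ in the $3\times3$ square centred at $x$. Then $\sum_xg(x)^2\le C\langle D_b\rangle/t$.

We first show that any two neighbours $y,z\in b$ of $x$ satisfy

$$
\|(1-\Pi_{yz})\psi_x\|\le Cg(x). \tag{18}
$$

Suppose that $x,y,w,z$ form a plaquette. Taking the hole around it applies a cyclic permutation $\mathcal C$ to $y,w,z$, and (17) gives $\|(1-\mathcal C)\psi_x\|\le g(x)$. We split $\psi_x$ according to whether these three sites contain a hole. The splitting commutes with $\mathcal C$ and $\Pi_{yz}$.

If they hold three spins of total spin $3/2$, both $1-\mathcal C$ and $1-\Pi_{yz}$ vanish. For total spin $1/2$, the eigenvalues of $\mathcal C$ are $e^{\pm2\pi i/3}$. The part without holes therefore contributes at most $2g(x)/\sqrt3$ to (18). The other part has norm at most $\|P^0_y\psi_x\|+\|P^0_z\psi_x\|+\|P^0_w\psi_x\|$. This is at most $Cg(x)$ by (17), since $\|P^0_w\psi_x\|\le\|P^0_w\psi_y\|+g_{xy}$.

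If $y$ and $z$ lie on opposite sides of $x$, choose a third neighbour $y'\in b$ and use $\Pi_{yz}=\Pi_{yy'}\Pi_{y'z}\Pi_{yy'}$. This proves (18).

We now control two elementary moves: a step of the hole, and an exchange of two of its neighbours. Join sites $x$ and $y$ by the path $x=x_0,\dots,x_r=y$ that runs first horizontally and then vertically. With the hole at $x$, carry out the following moves.

1. Walk the hole to $x_{r-1}$.
2. For $i=r-1,\dots,1$, exchange the contents of $x_{i-1}$ and $x_{i+1}$, then step the hole from $x_i$ to $x_{i-1}$. This brings the original content of $y$ to $x_1$.
3. Walk the hole from $x_0$ to $x_r$.

The net permutation is exactly the transposition of $x$ and $y$, and the hole visits each site a bounded number of times. Telescoping (17) and (18) gives

$$
\|P^0_y(1-\Pi_{xy})\psi\|^2=\|\psi_y-\Pi_{xy}\psi_x\|^2\le C\ell\sum_{i=0}^rg(x_i)^2.
$$

Each site lies on at most $2\ell^3$ of these paths. Summing over ordered pairs $x\ne y$, we obtain

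$$
M\le C\ell^4D_b/t. \tag{19}
$$

It remains to bound $M$ from below. Let $G$ be the sum of $\Pi_{xy}$ over pairs containing exactly one hole, so that $M=m(V-1)-G$. With $F_\sigma=\sum_xb^\dagger_{x\sigma}f_x$, we have

$$
G+2m=\sum_\sigma F_\sigma^\dagger F_\sigma\le\sum_\sigma\{F_\sigma^\dagger,F_\sigma\}=V+m.
$$

Hence $M\ge(m-1)V$, and (19) gives the first claim.

For $m=1$ we use two standard facts [19]. The sum of all transpositions acts on an irreducible representation as the sum of the contents (column minus row) of the boxes of its Young diagram. Induction from $V-1$ to $V$ objects adds one box. The sector of spin $S$ consists of copies of the representation induced from the diagram with rows $(V-1)/2\pm S$. The operator $G$ is the sum over all transpositions minus the sum over transpositions of two spins. Its eigenvalues are thus contents of an added box, which are at most $(V-1)/2+S$. Hence $M\ge Vp_b$, and (19) gives the second claim. ∎

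### Equation of state at zero temperature

Tile $\Lambda$ with squares of side $\ell$, where $2\le\ell\le R$. This is no restriction, since $e(\delta)$ can be computed along lattices whose side is a multiple of $\ell$. Drop from $A_m$ the non-negative terms $d_{xy}$ between squares. The number of marked holes in each square is then conserved, and we apply Lemma 2 to the occupied squares only. By Lemma 3, a square with $m_i\ge1$ holes satisfies

$$
\lambda(m_i)+\epsilon J\ell^2\ge c\,t\,(m_i-1)/\ell^2-CJ\ell. \tag{20}
$$

First take $\ell=\lfloor R\rfloor$. For $m_i=1$, replace $D_b$ by $ctp_b/\ell^2$, which commutes with the exchange term. Where $p_b\ge1/8$, the resulting operator exceeds $-\epsilon J\ell^2$ by at least $ct/\ell^2-CJ\ell$. Where $p_b<1/8$, it does so by at least $J\ell^2/2$, by (16) and $\epsilon\ge1$. For $m_i\ge2$ we use (20).

Since $J\ell\le\sqrt{Jt}/R$, each occupied square contributes at least $c\,m_i\sqrt{Jt}$ to the second line of (15). Thus $A_m\ge E(0)+m(-4t+c\sqrt{Jt})$ for all $m$. Lemma 1(ii) and $J\ll\sqrt{Jt}$ give

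$$
e(\delta)-e(0)\ge\big(u-4t+c_0\sqrt{Jt}\big)|\delta|. \tag{21}
$$

Because $h=u-4t+\nu$, this proves the first line of (3).

For general $\ell\le R$ there are at most $|\Lambda|/\ell^2$ occupied squares, and $J\ell\le t/\ell^2$. Equation (20) therefore gives

$$
A_m\ge E(0)-Ct|\Lambda|/\ell^4+m(-4t+ct/\ell^2).
$$

Applying Lemma 1(ii) and using $J\ll t/\ell^2$, we find for $\delta\ge0$

$$
e(\delta)-e(0)\ge(u-4t+c_1t/\ell^2)\,\delta-Ct/\ell^4,
$$

with an absolute constant $c_1>0$. The equilibrium doping is non-negative and satisfies $e(\delta)-e(0)\le h\delta$. Hence $\delta\le C/\ell^2$ whenever $c_1t/\ell^2\ge2\nu$. For $\nu\ge c_0\sqrt{Jt}$, the largest admissible $\ell$ gives $\delta\le C\nu/t$. If no $\ell\ge2$ is admissible, then $\nu>c_1t/8$ and the same bound follows from $\delta\le1$.

For the lower bound on $\delta$, apply the first line of (15) to all squares with $\ell=\lfloor R\rfloor$ and no marked holes. Together with the trial state of Lemma 2, this gives $e(0)=-\epsilon J(1+O(1/R))$. Define $\nu_*^2=-8\pi t\,e(0)$.

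In a fully polarised state the holes are free fermions, with energy at most $u-4t+t|\mathbf k|^2$ at momentum $\mathbf k$ from the band minimum. Filling a disc gives $e(\rho)\le(u-4t)\rho+2\pi t\rho^2$. Take $\rho=\nu/4\pi t$. By (21) and the minimising property of $\delta$,

$$
\nu\delta\ \ge\ h\delta-e(\delta)+e(0)\ \ge\ h\rho-e(\rho)+e(0)\ \ge\ \frac{\nu^2-\nu_*^2}{8\pi t}.
$$

This completes the proof of (3) and (4).

### Lower bound on the energy of one hole

Put $\ell=\lfloor R^{7/8}\rfloor$, $L=\ell\lfloor R^{1/4}\rfloor$ and $\eta=R^{-1/8}$.

We use IMS localisation [20] twice, in the following form. Let $\kappa_i$ be commuting integer-valued observables that commute with the position of the hole. Suppose that only the hopping of the hole changes them, and that a hop changes at most two of them, each by at most one. Choose a real function $\chi$ on $w$ consecutive integers with $\sum_j\chi(j)^2=1$ and $\sum_j\chi(j)\chi(j+1)\ge1-C/w^2$.

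The operators $\chi_{\mathbf s}=\prod_i\chi(\kappa_i-s_i)$ satisfy $\sum_{\mathbf s}\chi_{\mathbf s}^2=1$. Each hop splits into at most nine parts with definite changes of the $\kappa_i$, and the map $O\mapsto\sum_{\mathbf s}\chi_{\mathbf s}O\chi_{\mathbf s}$ multiplies each part by $1-O(w^{-2})$. Since there is one hole, the Hamiltonian changes by at most $Ct/w^2$ in norm. At this cost we may confine each $\kappa_i$ to a fixed interval of $w$ values.

First apply this to $A_1$, taking for the $\kappa_i$ the two periodic coordinates of the marked hole. At a cost $Ct/L^2$, the hole is confined to the interior of a square $B$ of side $L$. Lemma 2 gives

$$
A_1\ge E(0)-4t+\lambda^\circ+\epsilon JL^2-CJL-Ct/L^2, \tag{22}
$$

where $\lambda^\circ$ is the lowest energy of $H_B^{tJ}$ with one hole that avoids the boundary sites.

Divide $B$ into blocks $b$ of side $\ell$, and remove the exchange terms between blocks at a cost $CJL^2/\ell$. We keep all the hopping. The integers $\ell^2p_b$ commute with one another, with the remaining exchange terms and with hops inside blocks. A hop between two blocks changes their particle numbers by one and their total spins by $\pm1/2$, so it changes each of the two integers by at most one.

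At a cost $Ct/(\eta\ell^2)^2$ we may therefore work with a normalised state $\psi$ in which every $p_b$ lies in a fixed interval of length at most $\eta$. All the costs so far, including those in (22), are $o(\sqrt{Jt})$.

Let $\Omega$ be the union of the blocks whose interval meets $[0,\eta]$. These blocks have $p_b\le2\eta$, and all others have $p_b\ge\eta$. Using (16) in $\Omega$ and the Heisenberg ground-state energy elsewhere, we find

$$
\lambda^\circ+\epsilon JL^2\ge\langle D_B\rangle+(\epsilon-8\eta)J|\Omega|-o(\sqrt{Jt}). \tag{23}
$$

We may assume $\langle D_B\rangle\le10\sqrt{\epsilon Jt}$, since otherwise the right side already exceeds the bound we want. Let $\xi$ be the probability that the hole is outside $\Omega$. Lemma 3, applied in each block, gives $\langle D_B\rangle\ge ct\eta\xi/\ell^2$. Hence $\xi\le CR^{-1/8}$, and $\Omega$ is not empty.

Set $\varphi(x)=\|\psi_x\|$, extended by zero outside $B$. Let $\tilde\varphi$ be its piecewise linear interpolation on the triangles obtained by bisecting each plaquette. Then

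$$
\langle D_B\rangle=t\sum_{\langle xy\rangle}\|\psi_y-\Pi_{xy}\psi_x\|^2\ge t\sum_{\langle xy\rangle}\big(\varphi(x)-\varphi(y)\big)^2=t\int|\nabla\tilde\varphi|^2.
$$

Identify each site with the unit cell centred on it. The $L^2$ distance between $\tilde\varphi$ and the piecewise constant extension of $\varphi$ is at most $C\|\nabla\tilde\varphi\|_2\le C/R$. With $\zeta=CR^{-1/16}$, the $L^2$ norm of $\tilde\varphi$ is therefore at least $1-\zeta$ on $\Omega$ and at most $\zeta$ outside.

Let $\varphi_1$ be the positive part of $\tilde\varphi-\sqrt{\zeta/|\Omega|}$. Then $\|\varphi_1\|_2\ge1-\zeta-\sqrt\zeta$. By Chebyshev's inequality, the set where $\varphi_1>0$ has area at most $(1+\zeta)|\Omega|$. The Faber–Krahn inequality [21] states that the lowest Dirichlet eigenvalue of a planar open set of area $\mathcal A$ is at least $\pi j_0^2/\mathcal A$. Thus

$$
\langle D_B\rangle\ge t\int|\nabla\varphi_1|^2\ge(1-o(1))\frac{\pi j_0^2\,t}{|\Omega|}.
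$$

We insert this in (23) and minimise over $|\Omega|$. Equation (22) and Lemma 1(i) then give

$$
E(1)-E(0)\ge u-4t+\big(2j_0\sqrt\pi-o(1)\big)\sqrt{\epsilon Jt}. \tag{24}
$$

### Trial states for one and two holes

These are the bubble states of Refs. [10,14]. Cover a disc of radius $r$, of order $R$, by grid squares of side $\lfloor\sqrt R\rfloor$. Their union $\Omega$ has $\pi r^2(1+o(1))$ sites. The first line of (15), with no marked holes, gives

$$
E_{\Lambda\setminus\Omega}\le E(0)+(1+o(1))\,\epsilon J\pi r^2.
$$

Outside $\Omega$ take the ground state, which is half filled by the remark after (11). Inside take a fully polarised state with one or two holes. The hopping between the two regions has zero expectation.

As hole orbitals we use the lowest two Dirichlet modes of the disc, sampled on the lattice and multiplied by the sublattice sign. They are orthogonal by parity when the disc is centred on a site. Their energies are $u-4t+(1+o(1))\,tj_i^2/r^2$ for $i=0,1$, where $j_1=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$. Optimising $r$ in each case gives

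$$
\begin{aligned}
E(1)-E(0)&\le u-4t+\big(2j_0\sqrt\pi+o(1)\big)\sqrt{\epsilon Jt},\\
E(2)-E(0)&\le2(u-4t)+\Big(2\sqrt{\pi(j_0^2+j_1^2)}+o(1)\Big)\sqrt{\epsilon Jt}.
\end{aligned}
$$

The first line matches (24) and proves (5), since $\Delta_c=2[E(1)-E(0)]$. The second line and (24) give

$$
2E(1)-E(2)-E(0)\ge\Big[2\sqrt\pi\Big(2j_0-\sqrt{j_0^2+j_1^2}\Big)-o(1)\Big]\sqrt{\epsilon Jt}.
$$

The constant is $1.013\ldots$, which completes the proof of (6).

## References

1. E. Cocchi, L. A. Miller, J. H. Drewes, M. Koschorreck, D. Pertot, F. Brennecke and M. Köhl, Phys. Rev. Lett. **116**, 175301 (2016); arXiv:1512.03431.
2. T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847 (2026).
3. G. Pasqualetti et al., Phys. Rev. Lett. **132**, 083401 (2024).
4. L. H. Kendrick et al., *Pseudogap in a Fermi-Hubbard quantum simulator*, arXiv:2509.18075 (2025).
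5. J. P. F. LeBlanc et al., Phys. Rev. X **5**, 041041 (2015).
6. E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).
7. K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).
8. M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).
9. Y. Nagaoka, Phys. Rev. **147**, 392 (1966).
10. S. R. White and I. Affleck, Phys. Rev. B **64**, 024411 (2001); arXiv:cond-mat/0011098.
11. P. B. Visscher, Phys. Rev. B **10**, 943 (1974).
12. V. J. Emery, S. A. Kivelson and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).
13. E. Eisenberg, R. Berkovits, D. A. Huse and B. L. Altshuler, Phys. Rev. B **65**, 134437 (2002).
14. M. M. Maśka et al., *Effective approach to the Nagaoka regime of the two dimensional t-J model*, arXiv:1204.3824 (2012).
15. A. W. Sandvik, Phys. Rev. B **56**, 11678 (1997).
16. F. J. Dyson and A. Lenard, J. Math. Phys. **8**, 423 (1967).
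17. J. Quastel, Commun. Pure Appl. Math. **45**, 623 (1992).
18. P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).
19. A. Okounkov and A. Vershik, Selecta Math. **2**, 581 (1996).
20. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).
21. A. Henrot, *Extremum Problems for Eigenvalues of Elliptic Operators* (Birkhäuser, 2006).
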